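\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Parity Problem for Almost-Prime $k$-Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a product of any number of pairwise nonproportional linear forms is infinitely often an almost prime with an odd number of prime factors, and infinitely often an almost prime with an even number.
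For example, there is an odd number $r$ such that $n(n+2)(n+6)(n+8)$ has exactly $r$ prime factors for infinitely many $n$.
More generally, the numbers of prime factors of the individual forms obey no linear congruence on the almost-prime values of any given polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega(n)$ denote the number of prime factors of an integer $n$ counted with multiplicity, where $\Omega(0)=\infty$, and let $\lambda(n)=(-1)^{\Omega(n)}$ for $n\neq0$.
Fix linear forms $L_i(n)=a_in+b_i$ for $1\leq i\leq k$, with integer coefficients, with $a_i>0$, and with no two proportional. Put
\[\cL(n)=L_1(n)L_2(n)\cdots L_k(n).\]
If no prime divides every value of $\cL$, then the prime $k$-tuple conjecture predicts that $\Omega(\cL(n))=k$ infinitely often.
Sieve methods show in this case that
\[\liminf_{n\to\infty}\Omega(\cL(n))\leq(1+o(1))k\log k\]
as $k\to\infty$; see \cite[Chapter 10]{HR}.
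They do not tell us which values are taken.
Selberg observed that the information fed to a sieve fails to separate $\lambda=1$ from $\lambda=-1$; see \cite[Section 16.4]{FI}.
A sieve therefore leaves open the possibility that all large almost-prime values of $n(n+2)(n+6)(n+8)$ have an even number of prime factors.
Ruling out such possibilities is the qualitative form of the parity problem for $k$-tuples.

If we give up the bound on $\Omega$, then both parities are known to occur.
Cassaigne, Ferenczi, Mauduit, Rivat, and S\'ark\"ozy proved this for special tuples in \cite{CFMRS}.
Ter\"av\"ainen showed in \cite{Ter2} that for every tuple $\lambda(\cL(n))$ takes each sign on a set of positive lower density, building on Matom\"aki and Radziwi{\l}{\l} \cite{MR} and Tao \cite{Tao}.
The integers $n$ for which $\cL(n)$ is an almost prime have density zero, so these theorems do not reach them.

More is known for two forms.
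Goldston, Graham, Pintz, and Y{\i}ld{\i}r{\i}m proved in \cite{GGPY} that $\Omega(n)=\Omega(n+1)=4$ infinitely often.
Recently the weighted dilation graphs of \cite{OAI} have supplied new bilinear information about shifted primes, and L\"u, Wang, and Wu proved in \cite{LWW} that $\sum_{p\leq x}\mu(p+2)=o(\pi(x))$; see also \cite{TP}.
These works treat two forms at a time, and we make no claim of novelty for $k\leq2$ in Theorem \ref{main}.
Our aim here is to settle the qualitative parity problem for every $k$.

\begin{theorem}\label{main}
There is an integer $r$, depending only on $L_1,\ldots,L_k$, such that for each choice of sign
\[\#\{n\leq x:\ \Omega(\cL(n))\leq r,\ \lambda(\cL(n))=\pm1\}\geq x^{1/4-o(1)}\]
as $x\to\infty$.
In particular, $\Omega(\cL(n))$ takes some odd value infinitely often and some even value infinitely often.
\end{theorem}

The same argument works modulo any prime, and it lets us keep an arbitrary polynomial almost prime.

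\begin{theorem}\label{general}
Let $F\in\Z[x]$ be nonzero, let $\varpi$ be a prime, and let $c_0,c_1,\ldots,c_k$ be integers with $c_1,\ldots,c_k$ not all divisible by $\varpi$.
Then there is an integer $r$ such that
\[\#\Big\{n\leq x:\ \Omega(F(n))\leq r,\ \sum_{i=1}^kc_i\Omega(L_i(n))\not\equiv c_0\pmod\varpi\Big\}\geq x^{1/4-o(1)}.\]
\end{theorem}

It follows, on taking $F=\cL$, that the vectors $(\Omega(L_1(n)),\ldots,\Omega(L_k(n)))$ which occur infinitely often do not all lie in one coset of a proper subgroup of $\Z^k$.
Since the forms are arbitrary, $n$ may be confined to any arithmetic progression in both theorems.
Both theorems are unconditional.
We do not determine which odd and even values occur, and we do not show that $\cL(n)$ can be taken squarefree.

Theorem \ref{general} will be deduced from the algebraic Lemmas \ref{pair} and \ref{identity} together with three counting results, namely Lemma \ref{goodh} and Theorems \ref{sieve} and \ref{sample} below.

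\section{Classical Theorems and the Method}

We begin by stating the results that we use without proof.
Throughout, $X$ is large, $\ell=\log X$, and $p,q$ denote primes.

\begin{theorem}[Fundamental lemma, {\cite[Chapter 6]{IK}}]\label{FL}
Let $\nu\geq1$, and let $\eps>0$ be sufficiently small in terms of $\nu$.
For each prime $4\nu<p\leq X^\eps$ let $\Gamma_p$ be a set of at most $\nu$ residue classes modulo $p$, and put $V=\prod_p(1-|\Gamma_p|/p)$.
Then the number of integers in an interval of length $\Lambda$ which avoid every $\Gamma_p$ is
\[\Lambda V\big(1+O_\nu(e^{-1/(2\eps)})\big)+O_\nu(X^{2/3}).\]
\end{theorem}

\begin{theorem}[Mean and large values, {\cite[Theorems 9.1, 9.4, 9.6]{IK}}]\label{MV}
Let $\mathsf D(t)=\sum_{n\leq N}\alpha_nn^{-it}$, let $T\geq2$, and let $\cT\subset[-T,T]$ be a set of points spaced at least $1$ apart. Then
\begin{align}
\int_{-T}^T|\mathsf D(t)|^2\,dt&\ll(T+N)\sum|\alpha_n|^2,\label{mv1}\\
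\sum_{t\in\cT}|\mathsf D(t)|^2&\ll(T+N)\log(2N)\sum|\alpha_n|^2,\label{mv2}\\
\sum_{t\in\cT}|\mathsf D(t)|^2&\ll(N+|\cT|T^{1/2})\log(2T)\sum|\alpha_n|^2.\label{mv3}
\end{align}
\end{theorem}

We also use the prime number theorem in progressions to a fixed modulus, with its classical error term, and two estimates for character sums over primes.
The Siegel--Walfisz theorem gives, for fixed $C$ and every nonprincipal $\chi$ of modulus at most $\ell^C$,
\begin{equation}\label{SW}
\sum_{\exp(\ell^{1/4})<q\leq\exp(\ell^{1/2})}\frac{\chi(q)}{q}\ll_C1.
\end{equation}
The Vinogradov--Korobov zero-free region \cite[Chapter 9]{Mon} gives, for every fixed character $\chi$,
\begin{equation}\label{VK}
\sum_{Z<p\leq2Z}\frac{\chi(p)}{p^{1+it}}\ll_\chi\ell^{-20}
\qquad\big(\exp(\ell^{9/10})\leq Z\leq X,\ \ \ell^{20}\leq|t|\leq X\big).
\end{equation}

Next we describe the method.
Suppose that the congruence in Theorem \ref{general} held whenever $F(n)$ is an almost prime.
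Taking differences, we find that $\Omega(y+Q)-\Omega(y)$ is constant modulo $\varpi$ for a fixed $Q$, provided that $y$ lies in a certain progression and that a certain polynomial $G(y)$ is an almost prime.
The condition on $G(y)$ is the main difficulty.

To remove it, we write a ratio $(N+Qh)/N$ in terms of three ratios $(y+Q)/y$.
There is one such expression for each suitable divisor of
\[f_h(N)=N(N+Qh)-h.\]
If $f_h(N)$ has enough divisors, then a second moment argument usually finds an expression in which all three values $G(y)$ are almost primes.
Such $N$ are rare, but the condition on $f_h(N)$ involves only primes below $\exp(\ell^{1/2})$.
This makes it independent enough for a random matrix argument, which shows that these $N$ form a fair sample of the almost-prime pairs $N$, $N+Qh$.
Finally, we are free to choose $h$, and a short interval estimate provides an $h$ with many pairs for which $\Omega(N+Qh)-\Omega(N)$ has the wrong residue.

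\section{Algebraic Reductions}

Fix the data of Theorem \ref{general}, ordered so that $\varpi\nmid c_1$.
We call a positive integer $n$ \emph{exceptional} if all $L_i(n)$ are positive and $\sum_ic_i\Omega(L_i(n))\not\equiv c_0\pmod\varpi$.
Our first lemma passes from $k$ forms to two.
It combines the recurrence argument of \cite{CFMRS} with an exact form of the dilation and differencing used in \cite{Ter2}.

\begin{lemma}\label{pair}
There are positive integers $A$ and $Q$, with $30\mid A$ and $A\mid Q$, which have the following property.
For every positive integer $m$ there are a modulus $M$ coprime to $Am$, integers $y^*$ and $\kappa$, and a finite set $\cJ\subset\Q[y]$ of linear polynomials with positive slopes, such that for all large $y$ with
\[y\equiv1\pmod A,\qquad y\equiv y^*\pmod M,\]
the numbers $n(y)$ with $n\in\cJ$ are integers, and either one of them is exceptional or
\[\Omega(y+Q)-\Omega(y)\equiv\kappa\pmod\varpi.\]
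\end{lemma}

\begin{proof}
Put $\alpha=a_1\cdots a_k$ and write $(\alpha/a_i)L_i(n)=\alpha n+\beta+\eta_i$ with $\eta_1=0$.
The integers $\eta_i$ are distinct.
Let $g=(\alpha,\beta)$, let $A$ be a multiple of $30\alpha$ and of all primes up to $2^k$, and choose $x_0$ coprime to $A$ with $gx_0\equiv\beta\pmod\alpha$.
Suppose that $d\geq1$, $dx_0\equiv1\pmod A$, $y\equiv1\pmod A$, and $d\mid y$.
Then $n=(gy/d-\beta)/\alpha$ is an integer and $d(\alpha/a_i)L_i(n)=gy+d\eta_i$.
If $n$ is large and not exceptional, we obtain
\begin{equation}\label{dilate}
\sum_{i=1}^kc_i\Omega(gy+d\eta_i)\equiv c_0+\sum_{i=1}^kc_i\Omega(d\alpha/a_i)\pmod\varpi.
\end{equation}

Let $S=A|\eta_2\cdots\eta_k|$. For $I\subset\{2,\ldots,k\}$ put
\[s_I=\sum_{i\in I}S\varpi^{e_i},\qquad t_I=\sum_{i\in I}\frac{gS\varpi^{e_i}}{\eta_i},\]
where $e_2,\ldots,e_k$ are positive integers which grow so fast that the $t_I$ are distinct.
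All $s_I$ and $t_I$ are multiples of $A$.
For $i\geq2$ the number $g(y+s_I)+(d-t_I)\eta_i$ is unchanged when $i$ is added to or removed from $I$.
Hence, if \eqref{dilate} holds for all the pairs $(y+s_I,d-t_I)$, then an alternating sum shows that
\begin{equation}\label{cube}
\sum_I(-1)^{|I|}\Omega(y+s_I)
\end{equation}
is congruent modulo $\varpi$ to a constant depending on $d$ but not on $y$.

Let $\mathsf T$ denote translation by $S$, and put $E=\sum_{i\geq2}\varpi^{e_i}$.
Modulo $\varpi$, the operator in \eqref{cube} is $\prod_{i\geq2}(1-\mathsf T^{\varpi^{e_i}})=(1-\mathsf T)^E$.
Choose $\varpi^e\geq E$ and put $Q=S\varpi^e$.
Since $1-\mathsf T^{\varpi^e}=(1-\mathsf T)^{\varpi^e}$ modulo $\varpi$, the difference $\Omega(y+Q)-\Omega(y)$ is congruent to a fixed linear combination of the sums \eqref{cube} at the points $y+jS$ with $0\leq j\leq\varpi^e-E$.

For each such $j$ in turn, choose a large $d_j$ with $d_jx_0\equiv1\pmod A$, in such a way that all the numbers $d_j-t_I$ are pairwise coprime and coprime to $Am$.
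To do so, it suffices to make $d_j$ avoid every $t_I$ modulo each prime $p\nmid A$ which divides $m$, a nonzero difference $t_I-t_{I'}$, or a number $d_{j'}-t_{I'}$ with $j'<j$.
This is possible because $p>2^k$.
Let $M=\prod_{j,I}(d_j-t_I)$, and choose $y^*$ so that $d_j-t_I$ divides $y^*+jS+s_I$ for all $j$ and $I$.
The lemma follows with $\cJ$ the set of polynomials
\[\frac1\alpha\left(\frac{g(y+jS+s_I)}{d_j-t_I}-\beta\right).\qedhere\]
\end{proof}

We apply Lemma \ref{pair} with $m=Q$ to get $(M,y^*,\kappa,\cJ)$, and again with $m=QM$ to get $(M',y^{**},\kappa',\cJ')$.
Choose a polynomial
\[G(y)=y(y+Q)G_1(y),\qquad G_1\in\Z[y],\qquad G_1(0)G_1(-Q)\neq0,\]
which vanishes at every root of $F(n(y))$ for every $n\in\cJ\cup\cJ'$.
Each $F(n(y))$ divides a power of $G$ in $\Q[y]$. Thus, whenever $y$ and $n(y)$ are integers,
\begin{equation}\label{FG}
\Omega(F(n(y)))\ll1+\Omega(G(y)).
\end{equation}

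\begin{lemma}\label{identity}
Let $h\neq0$, $N'=N+Qh$, and $uv=f_h(N)=NN'-h$. Put
\[y_1=\frac{N+u}{h},\qquad y_2=\frac{N+v}{h},\qquad y_3=N'y_1y_2.\]
Then $y_3+Q=N(y_1+Q)(y_2+Q)$.
\end{lemma}

\begin{proof}
The equation $(hy_1-N)(hy_2-N)=NN'-h$ is equivalent to
\begin{equation}\label{bracket}
N(y_1+y_2+Q)-hy_1y_2=1,
\end{equation}
and $N(y_1+Q)(y_2+Q)-N'y_1y_2$ is $Q$ times the left side of \eqref{bracket}.
\end{proof}

For example, $Q=h=1$, $N=7$, and $uv=5\cdot11$ give $\frac87=\frac{13}{12}\cdot\frac{19}{18}\cdot\frac{1728}{1729}$.
The lemma is a multiplicative relative of the classical splitting of $\arctan(1/N)$ by a factorization of $N^2+1$.

From now on we take $u=Aw$ and regard $y_1,y_2,y_3$ as rational functions of $(N,h,w)$.
We want them to satisfy
\begin{equation}\label{classes}
y_1\equiv y_2\equiv y_3\equiv1\ (\mathrm{mod}\ A),\quad
y_1\equiv y_3\equiv y^*\ (\mathrm{mod}\ M),\quad
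y_2\equiv y^{**}\ (\mathrm{mod}\ M').
\end{equation}

\begin{lemma}\label{local}
Let $z_0\geq QMM'$.
There are an integer $W$ whose prime factors are exactly the primes up to $z_0$, an integer $r_0$, and integers $N^*,h^*,w^*$ with $N^*(N^*+Qh^*)h^*w^*$ coprime to $W$, such that the following holds.
If $(N,h,w)\equiv(N^*,h^*,w^*)\pmod W$, then for all $p\leq z_0$ the $y_j$ are $p$-integral with $v_p(G(y_j))\leq r_0$, and they satisfy \eqref{classes}.
\end{lemma}

\begin{proof}
It is enough to find, for each $p\leq z_0$, a point of $\Z_p^3$ at which $N,N',h,w$ are units and the $y_j$ lie in $\Z_p$ and satisfy the $p$-part of \eqref{classes}.
Indeed, these conditions are open, and each $G(y_j)$ is a nonzero rational function.
After a small perturbation the $G(y_j)$ are nonzero, so their valuations are locally constant, and the Chinese remainder theorem applies.

Suppose that $p\nmid M'$.
Given $y,t\in\Z_p$ such that $t$, $t+Q$, and $(y-t)/A$ are units, take
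\[N=\frac1{t+Q},\qquad h=\frac1{t(t+Q)},\qquad Aw=(y-t)h.\]
Then $N'=1/t$, $v=0$, and $(y_1,y_2,y_3)=(y,t,y)$.
If $p\mid A$, use $t=1$ and $y=1+A$.
If $p\nmid A$, then $p\geq7$, and we use $y=y^*$ and any $t\not\equiv0,-Q,y^*\pmod p$.

Now suppose that $p\mid M'$.
Put $y=y^{**}$, and solve \eqref{bracket} with $h=1$, $y_1=t$, and $y_2=y$. This gives
\[N=\frac{1+ty}{t+y+Q},\qquad N'=\frac{1+(t+Q)(y+Q)}{t+y+Q},\qquad Aw=\frac{t^2+Qt-1}{t+y+Q}.\]
The numerators and the denominator are units outside at most five classes of $t$ modulo $p$, and $p\geq7$.
\end{proof}

Clearing denominators, fix $e$ so that
\[\Phi(N,h,w)=(Ahw)^eG(y_1)G(y_2)G_1(y_3)\]
lies in $\Z[N,h,w]$. Define the following resultants with respect to $N$:
\[\cR_1(h,w)=\operatorname{Res}\big(\Phi(N,h,w),\,NN'f_h(N)\big),\]
\[\cR_2(h,w,w')=\operatorname{Res}\big(\Phi(N,h,w),\,\Phi(N,h,w')\big).\]

\begin{lemma}\label{resultant}
The polynomials $\cR_1$ and $\cR_2$ are nonzero.
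\end{lemma}

\begin{proof}
In either case a common root $N$ would be algebraic over $\Q(h)$.
For $\cR_2$ this is because it would be algebraic over both $\Q(h,w)$ and $\Q(h,w')$.
So let $N$ be algebraic over $\Q(h)$; we show that $\Phi(N,h,w)\neq0$.

The function $y_1$ is nonconstant in $w$, so $G(y_1)\neq0$.
The same is true of $y_2$ unless $f_h(N)=0$.
In that case $y_2(y_2+Q)=1/h$, so $y_2$ is transcendental over $\Q$ and again $G(y_2)\neq0$.
Lastly,
\[h^2y_3=N'\big(N^2+f_h(N)+Nu+Nf_h(N)/u\big)\]
is nonconstant in $w$ unless $NN'=0$.
In that case $y_3\in\{0,-Q\}$ by Lemma \ref{identity}, so $G_1(y_3)\neq0$.
\end{proof}

Regard $\cR_1\cR_2$ as a polynomial in $w$ and $w'$, and let $c(h)\in\Z[h]$ be one of its nonzero coefficients.
If $h$ is an integer and $p\nmid c(h)$, then $\cR_1(h,\cdot)$ and $\cR_2(h,\cdot,\cdot)$ are nonzero modulo $p$.

\section{Counting Estimates}

We first fix the constants
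\[\nu=4+2\deg_N\Phi,\quad B=2000+3\nu,\quad B_1=1+B\log(9B),\quad K=\lceil20(B_1+6)\rceil,\]
and we choose $K'\in\{K,K+1\}$ with
\begin{equation}\label{wrong}
K'-K\not\equiv\kappa'\pmod\varpi.
\end{equation}
Let $\eps>0$ be small and let $z_0$ be large.
In particular, $z_0$ exceeds $QMM'$, $4\nu$, and the absolute values of the leading coefficients of $G$ and $c$.
Take $W,N^*,h^*,w^*$ from Lemma \ref{local}.
Implied constants may depend on the data of Theorem \ref{general} and on $A,Q,G,c,K$, but not on $\eps$, $z_0$, or $W$ unless this is indicated.
We always suppose that $X$ is sufficiently large in terms of all these quantities. Put
\[P=\ell^{1/10},\qquad P_1=\ell^{100},\qquad P_2=\exp(\ell^{9/10}),\qquad H=\ell^{200}.\]

\begin{definition}
Let $\cA$ be the set of products of $K$ distinct primes from $(P,2P]$, and let $\cB$ be the set of products of $K'$ distinct primes from $(2P,4P]$.
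With $Y=X/(P^KP_1P_2)$ and $Y'=X/(P^{K'}P_1P_2)$, define
\begin{align*}
\cD&=\{ap_1p_2:a\in\cA,\ P_i<p_i\leq2P_i\},\\
\cD'&=\{bp_1p_2:b\in\cB,\ 2P_i<p_i\leq4P_i\},\\
\cS&=\{dp:d\in\cD,\ Y<p\leq2Y\},\\
\cS'&=\{d'p:d'\in\cD',\ 4^{-K-4}Y'<p\leq4^{K+4}Y'\},\\
\cN_h&=\{N\in\cS:N\equiv N^*\ (\mathrm{mod}\ W),\ N+Qh\in\cS'\}.
\end{align*}
\end{definition}

All elements of $\cS$ and $\cS'$ are $\asymp X$.
The natural scale for $|\cN_h|$ is
\[\cM=\frac{W}{\varphi(W)^2}\cdot\frac{Y|\cD|}{\ell^2}\sum_{d'\in\cD'}\frac1{d'}=X\ell^{-19/5+o(1)}\geq X\ell^{-4}.\]
In what follows, $h$ runs over the integers $1\leq h\leq H$ with $h\equiv h^*\pmod W$.
The proof of the next lemma is the method of Matom\"aki and Radziwi{\l}{\l} \cite{MR}, which Ter\"av\"ainen adapted to almost primes in \cite{Ter1}.

\begin{lemma}\label{short}
We have $\sum_h|\cN_h|\gg H\cM/W$.
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $0\leq\psi\leq1$ supported in $[1/2,1]$, and put
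\[\Sigma(T)=T\sum_{N,N'}\frac{\psi(T\log(N'/N))}{NN'}.\]
Here the sum is over $N\in\cS$ and $N'\in\cS'$ with $N\equiv N^*\pmod W$ and $N'\equiv N+Qh^*\pmod{QW}$.
Let $T=2^{K+4}X/H$.
Since $X<N\leq2^{K+3}X$, every nonzero term has $0<N'-N\leq H$, and hence
\[\sum_h|\cN_h|\gg XH\,\Sigma(T).\]
For $T_1=\ell^{50}$, we write $N'=d'p$ and apply the prime number theorem in progressions to $p$, and then to the largest prime factor of $N$.
The classes involved are reduced, and we get
\[\Sigma(T_1)\gg\frac1{\varphi(QW)\ell}\sum_{d'\in\cD'}\frac1{d'}\sum_{\substack{N\in\cS\\N\equiv N^*\,(W)}}\frac1N\gg\frac{\cM}{WX}.\]
It therefore suffices to prove that $\Sigma(T)-\Sigma(T_1)\ll_W\ell^{-10}$.

Write $T\psi(Ts)=\int\widehat\psi(t/T)e^{its}\,dt$, and detect the congruences with characters modulo $QW$.
The difference becomes a combination of $O_W(1)$ integrals
\[\int\big(\widehat\psi(t/T)-\widehat\psi(t/T_1)\big)\mathsf D(t)\mathsf D'(-t)\,dt,\]
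where $\mathsf D(t)=\sum_{N\in\cS}\chi(N)N^{-1-it}$ and $\mathsf D'$ is a similar sum over $\cS'$.
Both sums are $O(1)$, so the range $|t|\leq\ell^{20}$ contributes $O(\ell^{40}/T_1)=O(\ell^{-10})$.
The range $|t|>T\ell$ contributes $O(\ell^{-10})$ by the rapid decay of $\widehat\psi$ and \eqref{mv1}.
By Cauchy--Schwarz it remains to show that
\begin{equation}\label{meansquare}
\int_{\ell^{20}\leq|t|\leq T\ell}|\mathsf D(t)|^2\,dt\ll_W\ell^{-20},
\end{equation}
together with the same bound for $\mathsf D'$, which has the same proof.

For $i=1,2$ we can factor $\mathsf D=\mathsf P_i\mathsf E_i$, where $\mathsf P_i$ is the sum over $p_i$ and $\mathsf E_i$ has coefficients $O(1/n)$ supported on $n\asymp X/P_i$.
By \eqref{mv1}, the $t$ with $|\mathsf P_1(t)|\leq P_1^{-1/10}$ contribute
\[\ll\ell^{-20}(T\ell P_1/X+1)\ll\ell^{-20}.\]
The integral over the other $t$ is $\ll\sum_{t\in\cT}|\mathsf D(t)|^2$ for some set $\cT$ of such $t$ spaced at least $1$ apart.
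Applying \eqref{mv2} to $\mathsf P_1^m$ with $m=\lceil\ell/\log P_1\rceil$ gives
\[|\cT|P_1^{-m/5}\ll\big(X+(4P_1)^m\big)\,\ell\,m!\,P_1^{-m}\leq X^{1/100+o(1)},\]
so $|\cT|\leq X^{1/4}$.
Now \eqref{mv3} gives $\sum_{t\in\cT}|\mathsf E_2(t)|^2\ll\ell$, while $\mathsf P_2(t)\ll_W\ell^{-20}$ by \eqref{VK}.
This proves \eqref{meansquare}.
\end{proof}

\begin{definition}
We call $h$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $hc(h)$ is nonzero and has no prime factor in $(P,4P]\cup(P_1,4P_1]$;
\item[(R2)] the sum of $p^{-3/4}$ over the primes $p>z_0$ dividing $hc(h)$ is at most $z_0^{-1/4}$;
\item[(R3)] $Q^2h+4$ is a square times a squarefree number greater than $8WP_1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{goodh}
If $z_0$ is sufficiently large, then there is a regular $h$ with $|\cN_h|\gg\cM$.
\end{lemma}

\begin{proof}
There are $(1+o(1))H/W$ values of $h$, and each prime $z_0<p\leq4P_1$ divides $hc(h)$ for a proportion $O(1/p)$ of them.
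Thus (R1) fails for a proportion $o(1)$.
When $hc(h)\neq0$, the primes $p>\ell$ contribute $o(1)$ to the sum in (R2), and the primes $p\leq\ell$ contribute $O(z_0^{-3/4})$ on average.
So (R2) fails for a proportion $O(z_0^{-1/2})$.
Condition (R3) fails for $O(\sqrt{WP_1H})=o(H/W)$ values of $h$.

Next we bound $|\cN_h|$ for any $h$.
Fix $d\in\cD$ and $d'\in\cD'$, and count the $N\in\cN_h$ with $d\mid N$ and $d'\mid N'$.
The elements of $\cS$ and $\cS'$ have no common prime factor up to $H$, so we may assume that $(dd',h)=1$.
Then $N$ runs through a progression modulo $Wdd'$ with about $Y/(Wd')$ terms.
The primality of $N/d$ and $N'/d'$ excludes two classes modulo each prime $z_0<p\leq X^{1/2}$, or one class if $p\mid hdd'$.
Theorem \ref{FL} with a fixed exponent gives, after summing over $d$ and $d'$,
\[|\cN_h|\ll\frac h{\varphi(h)}\cM.\]
Since $\sum_h(h/\varphi(h))^2\ll H/W$, Cauchy--Schwarz shows that the irregular $h$ contribute $O(z_0^{-1/4}H\cM/W)$ to the sum in Lemma \ref{short}.
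The result follows.
\end{proof}

Fix a regular $h$ for the rest of this section.
The polynomial $f_h$ has discriminant $\Delta=h(Q^2h+4)$.
The odd part of the squarefree number in (R3) is coprime to $h$ and exceeds $4WP_1$.
Hence $\Delta$ is not a square, and the conductor of $\chi_\Delta=(\frac\Delta\cdot)$ does not divide $hWp$ for any $p\leq4P_1$. Put
\[Z_1=\exp(\ell^{1/4}),\qquad Z_2=\exp(\ell^{1/2}),\qquad\tau=\lceil B\log\ell\rceil,\]
and let $\cQ$ be the set of primes $Z_1<q\leq Z_2$ with $\chi_\Delta(q)=1$.
By \eqref{SW},
\[\sigma=\sum_{q\in\cQ}\frac1q=\frac18\log\ell+O(1).\]

\begin{definition}
A product $U$ of $\tau$ distinct primes from $\cQ$ is \emph{balanced} if
\begin{enumerate}
\item[(B1)] for $m=hW$, and for $m=hWp$ with $p\leq4P_1$ and $p\nmid hW$, every reduced class modulo $m$ contains between $2^{\tau-1}/\varphi(m)$ and $2^{\tau+1}/\varphi(m)$ divisors of $U$;
\item[(B2)] $\cR_1(h,w)$ is coprime to $U/w$ for every divisor $w>1$ of $U$.
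\end{enumerate}
Let $\cE$ be the set of integers $N$ for which the product of the primes in $\cQ$ dividing $f_h(N)$ is balanced.
\end{definition}

The set $\cE$ is periodic, with density
\[\delta=\sum_{U\ \mathrm{balanced}}\frac{2^\tau}{U}\prod_{q\in\cQ,\ q\nmid U}\Big(1-\frac2q\Big).\]

\begin{lemma}\label{density}
We have $\delta\geq\ell^{-B_1}$.
\end{lemma}

\begin{proof}
Choose $q_1,\ldots,q_\tau\in\cQ$ independently, giving $q$ probability $1/(\sigma q)$.
They are distinct with probability $1-o(1)$.
Let $\chi$ be a nonprincipal character to one of the moduli $m$ in (B1).
Then $\chi\chi_\Delta$ is also nonprincipal, so $\mathbb E\chi(q_i)=o(1)$ by \eqref{SW}.
Thus $\mathbb E|(1+\chi(q_i))/2|^2\leq3/5$, and
\[\mathbb E\prod_{i=1}^\tau\Big|\frac{1+\chi(q_i)}2\Big|\leq(3/5)^{\tau/2}\leq\ell^{-500}.\]
There are $O_W(\ell^{400})$ pairs $(m,\chi)$.
By Markov's inequality and orthogonality of characters, (B1) holds with probability $1-o(1)$.

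For (B2), fix a nonempty set $I$ of indices, an index $i\in I$, and an index $j\notin I$.
Let $w$ be the product of the primes indexed by $I$, and condition on distinct values of all the primes other than $q_i$.
Since $0<|c(h)|<Z_1$, the condition $q_j\mid\cR_1(h,w)$ confines $q_i$ to $O(1)$ classes modulo $q_j$.
This has probability $O(\ell/Z_1)$, and there are only $\ell^{O(1)}$ pairs $(I,j)$.

So $q_1\cdots q_\tau$ is balanced with probability at least $1/2$. Therefore
\[\delta\gg e^{-2\sigma}\frac{\sigma^\tau}{\tau!}\gg\ell^{-1/4}(9B)^{-\tau},\]
which gives the lemma.
\end{proof}

We say that $N$ is \emph{$r$-completable} if there is a positive integer $w\leq Z_2^\tau$ for which $y_1,y_2,y_3$ are integers satisfying \eqref{classes} and $\Omega(G(y_j))\leq r$ for $j=1,2,3$.

\begin{theorem}\label{sieve}
There is an $r$, depending on $\eps$ and $z_0$ but not on $X$ or $h$, such that the number of $N\in\cN_h\cap\cE$ which are not $r$-completable is
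\[\ll\eps^{-2}\big(e^{-1/(2\eps)}+z_0^{-1/4}\big)\delta\cM.\]
\end{theorem}

\begin{proof}
First we divide the set into progressions.
Fix $d\in\cD$, $d'\in\cD'$, and a balanced $U$.
The numbers $W,h,d,d',U$ are pairwise coprime; let $D=X^{o(1)}$ be their product.
Fix one of the $\varphi(h)2^\tau$ classes $N_0$ modulo $D$ with
\[N_0\equiv N^*\ (\mathrm{mod}\ W),\quad(N_0,h)=1,\quad d\mid N_0,\quad d'\mid N_0+Qh,\quad U\mid f_h(N_0).\]
Write $N=N_0+Dx$.
The condition $dY<N\leq2dY$ puts $x$ in an interval of length $\Lambda=dY/D=X^{1-o(1)}$.

For $z_0<p\leq X^\eps$, let $\Gamma_p$ consist of the classes $x$ modulo $p$ with $p\mid(N/d)(N'/d')$, together with those with $p\mid f_h(N)$ in case $p\in\cQ$ and $p\nmid U$.
Then $|\Gamma_p|$ is $0$ if $p\mid hU$, is $1$ if $p\mid dd'$, is $4$ for the other $p\in\cQ$, and is $2$ otherwise.
Let $\mathcal X$ be the set of $x$ in our interval which avoid all the $\Gamma_p$, and put $V=\prod_p(1-|\Gamma_p|/p)$.
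Every $N\in\cN_h\cap\cE$ comes from some $x\in\mathcal X$ for some choice of $(d,d',U,N_0)$.
By (R2) and Mertens' theorem,
\[V\ll\Big(\frac W{\varphi(W)\eps\ell}\Big)^2\prod_{q\in\cQ,\ q\nmid U}\Big(1-\frac2q\Big),
\qquad\text{so}\qquad
\sum_{d,d',U,N_0}\Lambda V\ll\eps^{-2}\delta\cM.\]
It is therefore enough to show that, in each progression, the $x\in\mathcal X$ which give an element of $\cN_h$ that is not $r$-completable number
\begin{equation}\label{goal}
\ll\big(e^{-1/(2\eps)}+z_0^{-1/4}\big)\Lambda V.
\end{equation}

Next we select the divisors to be used.
Consider the $w\mid U$ with $w\equiv w^*\pmod W$ and $Aw\equiv-N_0\pmod h$.
By (B1) there are at least $2\ell^{2\nu+1}$ of them, and each class modulo a prime $p\leq4P_1$ with $p\nmid hW$ contains a proportion $O(1/p)$ of them.
Discard $w=1$, and discard those $w$ for which $\cR_1(h,w)$ is divisible by a prime factor $p\leq4P_1$ of $dd'$.
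By (R1) this removes a proportion $O(1/P)$.
Let $\cW$ be the set that remains, so that $|\cW|\geq\ell^{2\nu+1}$.
For $w\in\cW$ we have $0<|\cR_1(h,w)|\leq\exp(O(\tau\ell^{1/2}))<P_2$.
Together with (B2), this shows that
\begin{equation}\label{coprime}
\big(\cR_1(h,w),\,dd'U/w\big)=1.
\end{equation}

Let $w\in\cW$ and $u=Aw$.
The $y_j$ are integers satisfying \eqref{classes} for every integer $x$.
Indeed, Lemma \ref{local} handles the primes up to $z_0$, we have $w\mid f_h(N)$, and the congruences $u\equiv-N$ and $uv\equiv N^2$ modulo $h$ give $v\equiv-N\pmod h$.
As polynomials in $x$,
\[y_1=y_1(0)+\frac Dhx,\qquad y_2=y_2(0)+\frac D{hu}(u+2N_0+Qh)x+\frac{D^2}{hu}x^2,\]
and the coefficients are $p$-integral for $p>z_0$.
We claim that
\[\Phi_w(x)=G(y_1)G(y_2)G_1(y_3)\]
is a nonzero polynomial modulo every $p>z_0$. There are four cases.
\begin{itemize}
\item If $p\nmid D$, then its leading coefficient is a unit modulo $p$.
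\item If $p\mid h$, then $y_1$ and $y_2$ are linear modulo $p$, with slopes $D/h$ and $-D/h$, and $N'$ is a nonzero constant. So all the $y_j$ are nonconstant.
\item If $p\mid dd'U/w$, then all the $y_j$ are constant modulo $p$, and $N_0$ is a root of $NN'f_h(N)$. By \eqref{coprime}, $\Phi_w$ is a nonzero constant.
\item If $p\mid w$, then $y_2$ is nonconstant, since $(2N_0+Qh)^2\equiv\Delta\not\equiv0$.
Both $N'$ and $y_1$ are nonzero constants, with $hy_1(y_1+Q)\equiv1$, so $y_3$ is nonconstant.
The polynomial $hy(y+Q)-1$ is primitive and irreducible, and it does not divide $G$ because $h$ is large by (R3).
Its resultant with $G$ is thus a nonzero integer of size $h^{O(1)}<p$, and so $G(y_1)\not\equiv0$.
\end{itemize}

Let $\Gamma_p(w)$ be the set of roots of $\Phi_w$ modulo $p$ lying outside $\Gamma_p$.
Define $V(w)$ and $V(w,w')$ like $V$, but with $\Gamma_p\cup\Gamma_p(w)$ and $\Gamma_p\cup\Gamma_p(w)\cup\Gamma_p(w')$ in place of $\Gamma_p$.
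These sets have at most $\nu$ elements. We now show that
\begin{equation}\label{rho}
\frac1{|\cW|^2}\sum_{w,w'\in\cW}\rho(w,w')\leq1+O(z_0^{-1/4}),\qquad\text{where}\quad\rho(w,w')=\frac{V\cdot V(w,w')}{V(w)V(w')}.
\end{equation}
The factor of $\rho$ at $p$ is at most $1$ if $\Gamma_p(w)$ and $\Gamma_p(w')$ are disjoint, and it is always at most $1+2\nu/p$.
The two sets are disjoint unless $p\mid hU\cR_2(h,w,w')$.
In particular $\rho\ll\ell^{2\nu}$, so the $O(|\cW|)$ pairs with $\cR_2(h,w,w')=0$ contribute $O(1/\ell)$ to the average.
For the other pairs, we telescope the product and use $\prod_{p'<p}(1+2\nu/p')\ll p^{1/4}$ to get
\[\rho(w,w')\leq1+O\Bigg(\sum_{\substack{p>z_0\\p\mid hU\cR_2(h,w,w')}}p^{-3/4}\Bigg).\]
The sum has $O(\tau\ell^{1/2})$ terms, so the primes $p>\ell$ contribute $o(1)$.
The primes dividing $hc(h)$ contribute at most $z_0^{-1/4}$ by (R2).
For any other prime $z_0<p\leq\ell$, the polynomial $\cR_2(h,\cdot,\cdot)$ has $O(p)$ zeros modulo $p$.
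Such a prime therefore occurs for a proportion $O(1/p)$ of the pairs, and \eqref{rho} follows.

Finally, let $\mathcal X_w$ be the set of $x\in\mathcal X$ which avoid every $\Gamma_p(w)$, and put
\[\beta(x)=\frac1{|\cW|}\sum_{w\in\cW}\frac V{V(w)}\mathbf 1_{\mathcal X_w}(x).\]
We expand the square and apply Theorem \ref{FL} to $\mathcal X$, $\mathcal X_w$, and $\mathcal X_w\cap\mathcal X_{w'}$.
All the densities are $\gg\ell^{-\nu}$, so the terms $O(X^{2/3})$ are negligible, and \eqref{rho} gives
\[\sum_{x\in\mathcal X}(\beta(x)-1)^2\ll\big(e^{-1/(2\eps)}+z_0^{-1/4}\big)\Lambda V.\]
Hence the number of $x\in\mathcal X$ lying in no $\mathcal X_w$ satisfies \eqref{goal}.

If $x\in\mathcal X_w$, then $\Phi_w(x)$ has size at most $X^{O(1)}$, has no prime factor in $(z_0,X^\eps]$, and has bounded valuation at each $p\leq z_0$ by Lemma \ref{local}.
Thus $\Omega(\Phi_w(x))$ is bounded in terms of $\eps$ and $z_0$.
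Both $G(y_1)$ and $G(y_2)$ divide $\Phi_w(x)$, and by Lemma \ref{identity}
\[G(y_3)=NN'y_1(y_1+Q)y_2(y_2+Q)G_1(y_3)\]
divides $NN'\Phi_w(x)$.
If $N\in\cN_h$, then $\Omega(NN')=K+K'+6$, so $N$ is $r$-completable for a suitable $r$.
\end{proof}

It remains to show that $\cE$ contains its share of $\cN_h$.
For this we need a version of the Kubilius model. Put $R=\lceil\ell^{1/8}\rceil$.

\begin{lemma}\label{model}
For each $q\in\cQ$ let $\gamma_q\colon\Z/q\Z\to\Z$ be nonzero on at most $4R$ classes.
Let $\Psi$ be a function of $\gamma(x)=(\gamma_q(x))_{q\in\cQ}$ with $|\Psi|\leq1$.
Then the mean of $\Psi$ over the integers $0\leq x<X$ differs from its mean over a full period by $O(\exp(-\ell^{1/3}))$.
\end{lemma}

\begin{proof}
For $I\subset\cQ$, let $\gamma|_I$ be $\gamma$ with the coordinates outside $I$ replaced by zero, and put
\[\Psi_I(\gamma)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\Psi(\gamma|_{I'}).\]
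Then $\Psi=\sum_I\Psi_I$ and $|\Psi_I|\leq2^{|I|}$.
Moreover $\Psi_I$ depends only on the coordinates in $I$, and it vanishes unless they are all nonzero.
Let $m=\lceil\ell^{1/3}\rceil$, and let $b=b(x)$ be the number of nonzero coordinates of $\gamma(x)$. Then
\[\Big|\Psi-\sum_{|I|<m}\Psi_I\Big|\leq3^m\binom bm.\]
Indeed, the left side is zero if $b<m$, and otherwise $\binom bj\leq\binom bm\binom mj$ for $j\leq m$.

The truncated sum and the right side are each sums of $X^{o(1)}$ functions which are bounded by $X^{o(1)}$ and have period at most $Z_2^m=X^{o(1)}$.
For each of the two expressions, the two means therefore agree to within $X^{-1+o(1)}$.
The mean of the right side over a full period is at most $(12R\sigma)^m/m!\ll e^{-m}$, and the lemma follows.
\end{proof}

The graph in the next proof joins $gN$ to $gN'$.
Graphs of this kind appear in \cite{MRT,Tao,HeRa}, and the device of raising their degree with a multiplier $g$ that has many prime factors comes from \cite{OAI}.
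We need no expansion theorem for the graph.
We use only a bound for its degree and the standard count of closed walks for a random matrix, as in \cite{FK}.

\begin{theorem}\label{sample}
We have $|\cN_h\cap\cE|=\delta|\cN_h|+O(X\ell^{-B_1-5})$.
\end{theorem}

\begin{proof}
Put $\xi=\mathbf 1_\cE-\delta$.
Let $\Pi=e^{O(P)}$ be the product of the primes in $(P,4P]$, and let $m$ be their number.
Form a bipartite graph on two copies of the positive integers, with an edge of weight $\xi(N)$ from $gN$ to $gN'$ whenever
\[N\equiv N^*\ (\mathrm{mod}\ W),\quad(N,\Pi)\in\cA,\quad(N',\Pi)\in\cB,\quad g\mid\Pi,\quad(g,NN')=1.\]
The endpoints of an edge determine $g$ and $N$.
An edge at a vertex $y$ has $(y,\Pi)/g$ in $\cA$ or $\cB$, according to the side, so all degrees are at most $\Theta=(2P)^{K+1}$.

Let $\cV$ be the set of products of a divisor of $\Pi$ with a number $N/(N,\Pi)$ for $N\in\cS$, and define $\cV'$ similarly from $\cS'$.
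Both sets have $O(2^mX/P^K)$ elements.
An edge joins $\cV$ to $\cV'$ exactly when $N\in\cN_h$.
Hence the total weight of the edges from $\cV$ to $\cV'$ is
\begin{equation}\label{weight}
2^{m-K-K'}\sum_{N\in\cN_h}\xi(N).
\end{equation}

The unweighted graph is periodic with period $J=\Pi^2WQh=e^{O(P)}$.
For each integer $0\leq x<X$, let $\Xi_x$ be the matrix of edge weights with rows in $(xJ,(x+1)J]$.
Its nonzero columns lie in $(xJ,(x+2)J]$, and these sets of rows cover $\cV$. We have
\begin{equation}\label{trace}
\sum_x\|\Xi_x\|^{2R}\leq\sum_x\operatorname{tr}(\Xi_x\Xi_x^T)^R=\sum_{\text{walks}}\ \sum_x\ \prod_{j=1}^{2R}\xi(N_j+xJ/g_j),
\end{equation}
where the outer sum is over the closed walks of length $2R$ which start at a row in the graph underlying $\Xi_0$, and $(g_j,N_j)$ describes the $j$th edge.

Consider a walk which uses some edge exactly once, and relabel its distinct edges as $(g_i,N_i)$ for $1\leq i\leq s\leq2R$.
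The monic polynomials $g_i^2f_h(N_i+y/g_i)\in\Z[y]$ have roots
\[g_i\,\frac{-Qh\pm\sqrt\Delta}2-g_iN_i.\]
As $\sqrt\Delta$ is irrational, a root determines $g_i$ and then $N_i$.
So the pairwise resultants of these polynomials are nonzero integers of size at most $e^{O(P)}<Z_1$.
It follows that for each $q\in\cQ$ the conditions $q\mid f_h(N_i+xJ/g_i)$ define $s$ disjoint pairs of classes $x$ modulo $q$.
Let $\gamma_q$ equal $i$ on the $i$th pair and $0$ elsewhere.

The product in \eqref{trace} is a function of the $\gamma_q(x)$ which is bounded by $1$.
By Lemma \ref{model} we may compute its mean, with a negligible error, by treating the $\gamma_q$ as independent for different $q$.
For a given $q$, the joint law of the $s$ events $\gamma_q=i$ is within $O(R^2/q^2)$ in total variation of the law of $s$ independent events of probability $2/q$.
After this replacement is made for every $q$, the $s$ values of $\xi$ are independent with mean zero.
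One of them occurs just once, so the product has mean zero.
The sum over $x$ for our walk is therefore $O(XR^2/Z_1)$.
There are at most $J\Theta^{2R}=\exp(O(\ell^{1/8}\log\ell))$ walks, so all walks of this type together contribute $O(X)$.

Every other walk has at most $R$ distinct edges.
Each of its steps either takes a new edge, in at most $\Theta$ ways, or repeats an old one, in at most $R$ ways.
So there are at most $J\,2^{2R}R^{2R}\Theta^R$ such walks, and
\[\sum_x\|\Xi_x\|^{2R}\ll XJ(4R^2\Theta)^R.\]
Thus $\|\Xi_x\|\leq4R\Theta^{1/2}$ for all but $O(XJ4^{-R})$ values of $x$.
Each remaining value contributes at most $J\Theta$ to \eqref{weight} in absolute value.
Since $R/P\to\infty$, their total is $O(XP^{-K})$.
By Cauchy--Schwarz, the other values of $x$ contribute
\[\ll R\Theta^{1/2}|\cV|^{1/2}|\cV'|^{1/2}\ll2^mXRP^{(1-K)/2}.\]
Dividing by $2^{m-K-K'}$ and using $K\geq20(B_1+6)$ completes the proof.
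\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

We now combine the estimates of the previous section with the identity of Lemma \ref{identity}.

\begin{proof}[Proof of Theorem \ref{general}]
Take the regular $h$ given by Lemma \ref{goodh}.
By Lemma \ref{density} we have $\delta\cM\geq X\ell^{-B_1-4}$, so Theorem \ref{sample} gives
\[|\cN_h\cap\cE|\gg\delta\cM,\]
with a constant independent of $\eps$ and $z_0$.
Fix $\eps$ sufficiently small, and then fix $z_0$ sufficiently large.
By Theorem \ref{sieve}, at least half of the elements of $\cN_h\cap\cE$ are $r$-completable, where $r$ does not depend on $X$.
This gives $X^{1-o(1)}$ such integers $N$.

Take one of them, with its $w$ and its $y_1,y_2,y_3$.
We have $X/H\leq y_j\ll X^4$.
Write $\partial(y)=\Omega(y+Q)-\Omega(y)$.
By Lemma \ref{identity} and the definition of $\cN_h$,
\[\partial(y_1)+\partial(y_2)-\partial(y_3)=\Omega(N')-\Omega(N)=K'-K.\]
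Consider the integers $n(y_1)$ and $n(y_3)$ for $n\in\cJ$, and $n(y_2)$ for $n\in\cJ'$.
If none of them were exceptional, then \eqref{classes} and Lemma \ref{pair} would give
\[K'-K\equiv\kappa+\kappa'-\kappa=\kappa'\pmod\varpi,\]
contrary to \eqref{wrong}.
So one of these integers is exceptional.
It has size $O(X^4)$, and by \eqref{FG} the value of $F$ at it has $O(r)$ prime factors.

For fixed $w$, $j$, and $n$, the number $n(y_j)$ is a nonconstant polynomial in $N$ of degree at most $4$.
There are only $X^{o(1)}$ choices of $(w,j,n)$, so each exceptional integer arises from at most $X^{o(1)}$ values of $N$.
We have therefore found $X^{1-o(1)}$ distinct exceptional integers of size $O(X^4)$ at which $\Omega(F(\cdot))$ is bounded.
Taking $X$ to be a small constant multiple of $x^{1/4}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with $F=\cL$, $\varpi=2$, and $c_1=\cdots=c_k=1$, once with $c_0=0$ and once with $c_0=1$.
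Take the larger of the two values of $r$.
The last assertion follows from the pigeonhole principle.
\end{proof}

\begin{thebibliography}{CFMRS00}

\bibitem[CFMRS00]{CFMRS}
J.~Cassaigne, S.~Ferenczi, C.~Mauduit, J.~Rivat, and A.~S\'ark\"ozy, \emph{On finite pseudorandom binary sequences IV: The Liouville function, II}, Acta Arith. \textbf{95} (2000), 343--359.

\bibitem[FI10]{FI}
J.~Friedlander and H.~Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ., vol.~57, 2010.

\bibitem[FK81]{FK}
Z.~F\"uredi and J.~Koml\'os, \emph{The eigenvalues of random symmetric matrices}, Combinatorica \textbf{1} (1981), 233--241.

\bibitem[GGPY11]{GGPY}
D.~A. Goldston, S.~W. Graham, J.~Pintz, and C.~Y. Y{\i}ld{\i}r{\i}m, \emph{Small gaps between almost primes, the parity problem, and some conjectures of Erd\H{o}s on consecutive integers}, Int. Math. Res. Not. (2011), no.~7, 1439--1450.

\bibitem[HR74]{HR}
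H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem[HR21]{HeRa}
H.~A. Helfgott and M.~Radziwi{\l}{\l}, \emph{Expansion, divisibility and parity}, preprint, arXiv:2103.06853.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem[LWW26]{LWW}
G.~L\"u, Z.~Wang, and J.~Wu, \emph{On the Hardy--Littlewood--Chowla conjecture}, preprint, arXiv:2610.20242.

\bibitem[Mon94]{Mon}
H.~L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. in Math., vol.~84, 1994.

\bibitem[MR16]{MR}
K.~Matom\"aki and M.~Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) \textbf{183} (2016), 1015--1056.

\bibitem[MRT16]{MRT}
K.~Matom\"aki, M.~Radziwi{\l}{\l}, and T.~Tao, \emph{Sign patterns of the Liouville and M\"obius functions}, Forum Math. Sigma \textbf{4} (2016), e14.

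\bibitem[Ope26]{OAI}
OpenAI, \emph{Weighted dilation graphs, smooth shifted primes and totient fibers}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Tao16]{Tao}
T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem[Ter16]{Ter1}
J.~Ter\"av\"ainen, \emph{Almost primes in almost all short intervals}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 247--281.

\bibitem[Ter24]{Ter2}
J.~Ter\"av\"ainen, \emph{On the Liouville function at polynomial arguments}, Amer. J. Math. \textbf{146} (2024); arXiv:2010.07924.

\bibitem[Two26]{TP}
\emph{Two-point Chowla and multiplicative functions at shifted primes}, preprint, arXiv:2612.15815.

\end{thebibliography}
\end{document}
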